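\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=red!60!black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\lambdaM}{\lambda_{\textup{M}}}
\newcommand{\lambdaU}{\lambda_{\textup{U}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\algrenewcommand\algorithmicforall{\textbf{foreach}}

\title{Maximum Matching in Two Passes Over Graph Streams,\\ Four Vertices at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a simpler proof of the main theorem of Kale and Tirodkar~\cite{kt} on
  maximum matching in the semi-streaming model: two passes suffice for a
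  $(1/2+1/16)$-approximation in triangle-free graphs and for a
  $(1/2+1/32)$-approximation in general graphs. Both bounds follow from a single
  algorithm whose ratio is $1/2+1/12$ in \emph{every} graph. Like theirs, it is
  deterministic, needs $O(n\log n)$ bits and $O(1)$ time per edge, and does no
  post-processing. Each move of the algorithm marks four vertices, and the
  analysis counts the marks. No charging scheme, rounding of fractional
  matchings, or theorem of matching theory is needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Maximum matching is a central problem in the semi-streaming model of Feigenbaum,
Kannan, McGregor, Suri, and Zhang~\cite{fkmsz}. Here the edges of an $n$-vertex
graph arrive in an adversarial order, and an algorithm with
$O(n\operatorname{polylog} n)$ memory may read them in a small number of
\emph{passes}. One pass yields a maximal matching, which is
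$(1/2)$-approximate, and Assadi, Jiang, and Xiang~\cite{ajx} recently proved that
no larger constant is possible in one pass. Konrad, Magniez, and
Mathieu~\cite{kmm} were the first to do better with a second pass. Kale and
Tirodkar~\cite{kt} raised their ratios to $1/2+1/16$ for triangle-free graphs and
$1/2+1/32$ for general graphs, using a deterministic algorithm with $O(n\log n)$
space and $O(1)$ update time. How short can a proof of such a theorem be? We
give one that fits in about a page and treats all graphs alike.

\paragraph{Technical overview:}
As in~\cite{kmm,kt}, the first pass finds a maximal matching $M_0$, and the second
stores \emph{support} edges between matched and unmatched vertices in order to
find augmenting paths of length $3$. Kale and Tirodkar cap the number of support
edges at every vertex. A useful edge may then be refused in favor of one that
only closes a triangle, so they need larger caps for general graphs. Their
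analysis sorts the $3$-augmentable edges of $M_0$ into good, partially good, and
bad ones, and charges them according to why and when optimal edges were refused.

We use no caps and keep \emph{every} such edge until one of its endpoints is
marked. When an unmatched vertex has support edges to three edges of $M_0$, we set
this configuration aside as a \emph{fork}, which one more edge can turn into an
augmentation. This alone keeps the memory small. Building a fork marks four
vertices, and so does augmenting. The marked vertices, together with one vertex
for each untouched edge of $M_0$, cover all edges between matched and unmatched
vertices, and the size of this cover bounds the optimum. The argument never
refers to the order in which the optimal edges arrive.

\paragraph{Our results:}
Theorem~\ref{thm:main} gives the ratio $7/12=1/2+1/12$ for all graphs, with the
same resources as in~\cite{kt}. It therefore implies both guarantees of their main
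theorem; see Table~\ref{tab:1}. That theorem is phrased in terms of a particular
algorithm, so in Appendix~\ref{sec:kt} we also prove it for that algorithm, again
by exhibiting a cover. Neither proof uses any outside result.

\begin{table}[ht]
  \caption{Deterministic two-pass algorithms. Advantage $\alpha$ stands for the
    ratio $1/2+\alpha$.}
  \label{tab:1}
  \begin{center}
    \begin{tabular}{|l|l|l|}
      \hline
      Graph & Result & Advantage\\ \hline\hline
      Bipartite & Esfandiari et al.~\cite{ehm} & $1/12$\\ \hline
      Triangle-free & Kale and Tirodkar~\cite{kt} & $1/16$\\ \hline
      General & Kale and Tirodkar~\cite{kt} & $1/32$\\
      & Feldman and Szarf~\cite{fs} & $1/26$\\
      & Azarmehr et al.~\cite{abr} & $3/2-\sqrt2-\eps\approx 1/11.66$\\
      & This work (Section~\ref{sec:alg}) & $1/12$\\ \hline
    \end{tabular}
  \end{center}
\end{table}

\subsection{Related Work}
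For bipartite graphs, Esfandiari, Hajiaghayi, and Monemizadeh~\cite{ehm} obtained
the ratio $7/12$ by giving each unmatched vertex at most three support edges and
computing a maximum matching among the stored edges. An example in~\cite{kt} shows
that their analysis fails already for triangle-free graphs.
Konrad~\cite{konrad} reached $2-\sqrt2\approx 0.5858$ with a randomized algorithm,
Konrad and Naidu~\cite{kn} unified these two approaches, and Bhattacharya, Kiss,
Saranurak, and Wajc~\cite{bksw} reached $2-\sqrt2-\eps$ deterministically.

For general graphs, Feldman and Szarf~\cite{fs} obtained $7/13$ by growing
components of at most three vertices in the first pass. They analyze their
algorithm by a charging scheme with five types of optimal edges. Azarmehr,
Behnezhad, and Roghani~\cite{abr} obtained $2-\sqrt2-\eps$, which is the best
ratio we know of and is slightly above our $7/12\approx0.5833$. Theirs is also the
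simplest earlier proof we know of that reaches the ratios of~\cite{kt}. Their
algorithm stores a maximal $b$-matching with large capacities and then computes a
maximum matching offline. The proof builds a fractional matching, bounds its size
by a potential argument, checks the blossom inequalities for small odd sets, and
rounds using a consequence of Edmonds' matching polytope theorem. Our proof has
none of these steps.

Several of our ingredients come from this literature. Augmenting as soon as a
path appears, and then discarding the nearby edges of $M_0$, is the idea
of~\cite{kt}. The three prongs of a fork correspond to the degree bound
of~\cite{ehm}, and collecting small disjoint subgraphs greedily is in the spirit
of~\cite{fs}. Lemma~\ref{lem:cover} is a standard weak duality count, and
variants of it occur in~\cite{kt,abr}. What we believe to be new is the use of
forks in place of degree caps, and the analysis that this allows.

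\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes notation and bounds the optimum in terms of a cover.
Section~\ref{sec:alg} contains the algorithm, its analysis, and a tight example.
Appendix~\ref{sec:kt}, on which nothing else depends, treats the original
algorithm of Kale and Tirodkar.

\section{Preliminaries}
\label{sec:prelim}
Let $G=(V,E)$ be a simple graph with $n$ vertices, and let $M^*$ be a maximum
matching in $G$. Throughout, $M_0$ is the maximal matching found greedily in the
first pass, $W$ is the set of vertices that it matches, and $U:=V\setminus W$. By
maximality, no edge lies inside $U$. An edge between $U$ and $W$ is a
\emph{crossing} edge. A set of vertices \emph{covers} an edge if it contains an
endpoint of that edge. For $S\subseteq E$, we write $\deg_S(v)$ for the number of
edges of $S$ at $v$.

A \emph{$3$-augmenting path} is a path $xuvx'$ with $uv\in M_0$ and distinct
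$x,x'\in U$. To \emph{augment} along it is to replace $uv$ by $xu$ and $vx'$.
Augmenting along $k$ vertex-disjoint such paths gives a matching of size
$|M_0|+k$.

\begin{lem}
  \label{lem:cover}
  We have $|M^*|\le 2|M_0|$. If $C\subseteq V$ covers all crossing edges, then
  also $2|M^*|\le 2|M_0|+|C|$.
\end{lem}
\begin{proof}
  Put a token on each of the $2|M_0|$ vertices of $W$. Every edge of $M^*$ has a
  token on an endpoint, which gives the first bound. Now add a token to each
  vertex of $C$. Every edge of $M^*$ lies inside $W$ or is crossing, so its
  endpoints now hold at least two tokens in total.
\end{proof}

\section{A Simple Two Pass Algorithm for General Graphs}
\label{sec:alg}
In the second pass, the algorithm \emph{marks} vertices, and a mark is never
removed. The support set $S$ consists of all crossing edges read so far in this
pass that have no marked endpoint. An edge of $M_0$ is \emph{intact} if it has no
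marked endpoint. A \emph{move} is an application of one of the following rules
(see Figure~\ref{fig:rules}).

\begin{description}
\item[Rule 1 (augment).] If $uv$ is intact and $xu,vx'\in S$ with $x\ne x'$,
  then augment along $xuvx'$ and mark $x,u,v,x'$.
\item[Rule 2 (build a fork).] If $u_1v_1,u_2v_2,u_3v_3$ are distinct intact edges
  and $xu_1,xu_2,xu_3\in S$, then record these six edges as a \emph{fork} with
  \emph{tips} $v_1,v_2,v_3$, and mark $x,u_1,u_2,u_3$.
\item[Rule 3 (augment using a fork).] If $v_ix'\in S$ for a tip $v_i$ of a
  recorded fork, labeled as in Rule~2, then augment along $xu_iv_ix'$ and mark
  $x',v_1,v_2,v_3$.
\end{description}

\begin{algorithm}[!ht]
  \caption{Two-pass algorithm for general graphs\label{alg:main}}
  \begin{algorithmic}[1]
    \State First pass: compute a maximal matching $M_0$ greedily.
    \State $M\gets M_0$ and $S\gets\emptyset$; all vertices are unmarked.
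    \ForAll{crossing edge $e$ of the second pass with no marked endpoint}
    \State $S\gets S\cup\{e\}$
    \While{some rule applies}
    \State Apply it (augmentations change $M$), and drop from $S$ the edges at
    marked vertices.
    \EndWhile
    \EndFor
    \State Output $M$.
  \end{algorithmic}
\end{algorithm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=0.4mm,
  vnew/.style={circle,fill=black,inner sep=2.2pt},
  vold/.style={circle,fill=gray!60,inner sep=2.2pt},
  vfree/.style={circle,draw=black,thin,fill=white,inner sep=2.2pt},
  supp/.style={dashed,orange}]
  \begin{scope}
    \draw[supp] (0,0)--(1,0);
    \draw[red] (1,0)--(2,0);
    \draw[supp] (2,0)--(3,0);
    \node[vnew,label=above:$x$] at (0,0) {};
    \node[vnew,label=above:$u$] at (1,0) {};
    \node[vnew,label=above:$v$] at (2,0) {};
    \node[vnew,label=above:$x'$] at (3,0) {};
    \node at (1.5,-1.6) {Rule 1};
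  \end{scope}
  \begin{scope}[xshift=5cm]
    \foreach \j/\h in {1/0.9,2/0,3/-0.9}{
      \draw[supp] (0,0)--(1.3,\h);
      \draw[red] (1.3,\h)--(2.5,\h);
      \node[vnew,label=above:$u_{\j}$] at (1.3,\h) {};
      \node[vfree,label=above:$v_{\j}$] at (2.5,\h) {};
    }
    \node[vnew,label=above:$x$] at (0,0) {};
    \node at (1.3,-1.6) {Rule 2};
  \end{scope}
  \begin{scope}[xshift=9.5cm]
    \draw[supp] (2.5,0.9)--(3.7,0.9);
    \foreach \j/\h in {1/0.9,2/0,3/-0.9}{
      \draw[supp] (0,0)--(1.3,\h);
      \draw[red] (1.3,\h)--(2.5,\h);
      \node[vold,label=above:$u_{\j}$] at (1.3,\h) {};
      \node[vnew,label=above:$v_{\j}$] at (2.5,\h) {};
    }
    \node[vold,label=above:$x$] at (0,0) {};
    \node[vnew,label=above:$x'$] at (3.7,0.9) {};
    \node at (1.8,-1.6) {Rule 3};
  \end{scope}
\end{tikzpicture}
\caption{The three rules. Solid edges are in $M_0$, and dashed edges are crossing.
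  The move marks the four black vertices; the gray ones were marked earlier.}
\label{fig:rules}
\end{figure}

We first check that the moves do not interfere with each other.

\begin{lem}
  \label{lem:moves}
  Each move marks exactly four previously unmarked vertices, and the augmenting
  paths used are vertex-disjoint.
\end{lem}
\begin{proof}
  Endpoints of edges of $S$ are unmarked, which settles the first claim for
  Rules~1 and~2. Once a fork is built, its $M_0$-edges are no longer intact, so
  its tips can be marked only by applying Rule~3 to this fork. That rule needs an
  unmarked tip and marks all three. Hence it is applied at most once per fork, and
  it finds $x',v_1,v_2,v_3$ unmarked.

  The vertices of an augmenting path are marked by the move that uses the path
  or, for Rule~3, by the move that built its fork. No move serves two paths and no
  vertex is marked twice, so the paths are disjoint.
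\end{proof}

Next we describe what is left in $S$ after an edge has been processed.

\begin{lem}
  \label{lem:rest}
  Suppose that no rule applies. Then every edge of $S$ touches an intact edge,
  and for each intact edge, one vertex covers all edges of $S$ that touch it.
\end{lem}
\begin{proof}
  An unmarked vertex of $W$ either lies on an intact edge or is a tip, because
  only Rule~2 leaves an edge of $M_0$ with exactly one marked endpoint. No edge of
  $S$ is at a tip, since Rule~3 does not apply. This proves the first claim.

  Let $uv$ be intact. If one of $u,v$ has no edge in $S$, take the other.
  Otherwise, since Rule~1 does not apply, every $S$-neighbor of $u$ equals every
  $S$-neighbor of $v$; take this common neighbor.
\end{proof}

The main result now follows by counting.

\begin{theorem}
  \label{thm:main}
  Algorithm~\ref{alg:main} is a deterministic, two-pass,
  $(1/2+1/12)$-approximation algorithm for maximum matching in general graphs. It
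  uses $O(n\log n)$ bits of space and $O(1)$ worst-case time per edge.
\end{theorem}
\begin{proof}
  Suppose that the algorithm augments $k$ times, builds $f$ forks, and ends with
  $r$ intact edges. Each fork uses up three intact edges, so $3f+r\le|M_0|$. By
  Lemma~\ref{lem:moves}, the output $M$ is a matching of size $|M_0|+k$, and
  $4(k+f)$ vertices are marked. At the end, every crossing edge has a marked
  endpoint or is in $S$, and by Lemma~\ref{lem:rest}, at most $r$ vertices cover
  $S$. So all crossing edges are covered by a set $C$ with
  \[
    |C|\le 4k+4f+r\le 4k+\tfrac43|M_0|\,.
  \]
  Adding the first bound of Lemma~\ref{lem:cover} to three times the second gives
  \[
    7|M^*|\le 8|M_0|+3|C|\le 12|M_0|+12k=12|M|\,.
  \]

  \emph{Space.} When no rule applies, the $S$-neighbors of a vertex $x\in U$ lie
  on intact edges (Lemma~\ref{lem:rest}), and on at most two of them (Rule~2). So
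  $\deg_S(x)\le4$ between arrivals, and $\deg_S(x)\le 5$ always. The matchings and
  the forks also have $O(n)$ edges.

  \emph{Time.} When $xy$ is added to $S$, with $x\in U$, any applicable rule must
  use $xy$. To test the three rules, we inspect up to two $S$-neighbors of the
  $M_0$-partner of $y$, scan the edges at $x$, and check whether $y$ is a tip. Any
  such move marks $x$ and so removes $xy$. A second move is possible only at the
  tips of a newly built fork, and no rule applies after it.

  We keep $S$ in cross-linked, doubly linked adjacency lists. When a vertex of $U$
  is marked, we unlink its edges at once. When a vertex of $W$ is marked, we leave
  its edges in place, and unlink each of them the next time its endpoint in $U$ is
  accessed. The lists of vertices of $U$ then never exceed five entries, and the
  lists of unmarked vertices of $W$ are always up to date. So each step takes
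  $O(1)$ time.
\end{proof}

The ratio $7/12$ is tight for this algorithm. Let the stream start with
$u_1v_1,\dots,u_6v_6$, which form $M_0$, and continue with
$xu_1,xu_2,xu_3,x'v_1,zu_4,zu_5,zu_6$. The algorithm builds two forks and augments
once. End the stream with $v_4x,v_5x',v_6z$ and with nine edges that join
$u_1,\dots,u_6,v_1,v_2,v_3$ to nine new vertices. These twelve edges form a
matching, and each has a marked endpoint. Thus $|M|=7$ and $|M^*|=12$.

\appendix
\section{Analyzing the Two Pass Algorithm of Kale and Tirodkar}
\label{sec:kt}
A cover can also replace the charging scheme for the original algorithm
of~\cite{kt}, which we restate as Algorithm~\ref{alg:kt}. Its degree caps
$(\lambdaU,\lambdaM)$ are $(2,1)$ for triangle-free graphs and $(4,2)$ for general
graphs. Here edges never leave $S$. The set $Z$ holds the vertices of $U$ used in
augmentations so far, and an edge of $M_0$ is \emph{blocked} if $S$ joins one of
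its endpoints to $Z$. (The set $I\cup I_B$ of~\cite{kt} consists of $Z$ and the
endpoints of the blocked edges.)

\begin{algorithm}[!ht]
  \caption{Two-pass algorithm of Kale and Tirodkar~\cite{kt}\label{alg:kt}}
  \begin{algorithmic}[1]
    \State First pass: compute a maximal matching $M_0$ greedily.
    \State $M\gets M_0$, $S\gets\emptyset$, and $Z\gets\emptyset$.
    \ForAll{crossing edge $xu$ of the second pass, where $x\in U$ and $uv\in M_0$}
    \If{$x\in Z$ or $uv$ is blocked}
    \State Skip $xu$.
    \ElsIf{$vx'\in S$ for some $x'\ne x$}
    \State Augment $M$ along $xuvx'$, and add $x$ and $x'$ to $Z$.
    \ElsIf{$\deg_S(x)<\lambdaU$ and $\deg_S(u)<\lambdaM$}
    \State $S\gets S\cup\{xu\}$
    \EndIf
    \EndFor
    \State Output $M$.
  \end{algorithmic}
\end{algorithm}

\begin{theorem}[Kale and Tirodkar~\cite{kt}]
  The approximation ratio of Algorithm~\ref{alg:kt} is at least
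  $1/2+1/(8\lambdaU)$, that is, $1/2+1/16$ for triangle-free graphs and
  $1/2+1/32$ for general graphs.
\end{theorem}
\begin{proof}
  An augmentation uses an unblocked edge $uv$, so $x'\notin Z$, and it leaves $uv$
  blocked. Hence the augmenting paths are disjoint. If there are $k$ of them, then
  $|M|=|M_0|+k$ and $|Z|=2k$.

  Fix $uv\in M_0$. No two edges of $S$ that touch $uv$ are disjoint, because the
  later one would have caused an augmentation instead of being stored. So either
  they all meet the same endpoint of $uv$, or they are exactly $xu$ and $xv$ for
  some $x$. The second case needs a triangle, so there $\lambdaM=2$, and neither
  $u$ nor $v$ reaches its cap. In both cases, at most $\lambdaM$ edges of $S$ touch
  $uv$, and one vertex $c(uv)$ covers them as well as all edges refused because of
  the cap at $u$ or $v$.

  At the end, let $d\le\lambdaU|Z|=2\lambdaU k$ be the number of blocked edges,
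  and let $Y$ be the set of vertices $x\in U\setminus Z$ with
  $\deg_S(x)=\lambdaU$. At least $d$ edges of $S$ meet $Z$, so
  $\lambdaU|Y|\le|S|-d\le\lambdaM|M_0|-d$. Let $C$ consist of $Z$, $Y$, both
  endpoints of each blocked edge, and $c(uv)$ for each unblocked $uv\in M_0$.
  Every crossing edge is skipped, used in an augmentation, stored, or refused
  because of a cap, and in each case $C$ covers it. Since
  $\lambdaM/\lambdaU=1/2$,
  \[
    |C|\le 2k+\Bigl(\frac{|M_0|}{2}-\frac{d}{\lambdaU}\Bigr)+2d+(|M_0|-d)
    =\frac32|M_0|+2k+\Bigl(1-\frac1{\lambdaU}\Bigr)d
    \le\frac32|M_0|+2\lambdaU k\,.
  \]
  Lemma~\ref{lem:cover} now gives $2|M^*|\le\frac72|M_0|+2\lambdaU k$. Using
  $\lambdaU\ge2$ and $|M_0|\ge|M^*|/2$, we conclude that
  \[
    2\lambdaU|M|\ge 2|M^*|+\Bigl(2\lambdaU-\frac72\Bigr)|M_0|
    \ge\Bigl(\lambdaU+\frac14\Bigr)|M^*|\,.\qedhere
  \]
\end{proof}

\end{document}
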